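\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact Minimax Rates for Semiparametric Learning\\ With Approximate Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of a linear functional of a regression when the regression and the Riesz representer are approximately sparse, with indices $\xi_1$ and $\xi_2$. Bradic, Chernozhukov, Newey and Zhu identified $\max\{\xi_1,\xi_2\}>1/2$ as the condition for root-$n$ estimation of a regression slope. We show that it suffices for general linear functionals, and we determine the minimax rate where it fails. For $\max\{\xi_1,\xi_2\}<1/2$ and a large dictionary of size $p$, that rate is $(\log p/n)^{(\xi_1+\xi_2)/(1+2\min\{\xi_1,\xi_2\})}$. If $\xi_1\ne\xi_2$, this exceeds the known lower bound by a power of $n/\log p$. Both results follow from a formula for the minimax risk, sharp up to constants, under arbitrary decay of the two approximation errors. One estimator attains it without knowing either decay, in $O(np)$ operations. For bounded nuisance functions, a second estimator attains it over arbitrary finite sieves, with no condition on the design. The matching lower bounds hold for a regression slope and for a mean potential outcome.
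\end{abstract}

\section{Introduction}

Regression slopes, average derivatives and treatment effects are linear functionals of a conditional mean. With many covariates, the accuracy with which such a functional can be learned depends on two unknown functions: the regression and the Riesz representer of the functional. The bias of a debiased estimator is at most the product of their estimation errors \citep{dml}. Rate double robustness (RDR) is the requirement that this product be $o(n^{-1/2})$.

\citet{bcnz}, henceforth BCNZ, showed that RDR is not necessary when the two functions are approximately sparse. They located the threshold for root-$n$ estimation of a regression slope. Two questions remain. Is the threshold the same for a general linear functional? What is the best rate below the threshold? This paper answers both.

\subsection{Approximate sparsity}

We observe independent copies $W_1,\dots,W_n$ of a vector $W$ that contains an outcome $Y$ and a covariate $X$. With $\rho_0(X)=\E[Y\mid X]$, the parameter is
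\[
\theta_0=\E[m(W,\rho_0)].
\]
The known map $m(W,\cdot)$ is linear on a closed subspace $\mathcal G$ of $L_2(X)$ that contains $\rho_0$ and a dictionary $\psi=(\psi_1,\dots,\psi_p)^\top$. We assume that the functional has a Riesz representer $\alpha_0\in\mathcal G$, so that $\E[m(W,f)]=\E[\alpha_0(X)f(X)]$ on $\mathcal G$.

A function is in the class $\M_{C_0,\xi}$ if, for each $s\le p$, it lies within $L_2$ distance $C_0s^{-\xi}$ of a linear combination of $s$ dictionary elements. Let $\rho_0\in\M_{C_0,\xi_1}$ and $\alpha_0\in\M_{C_0,\xi_2}$, and put $\xi_-=\min\{\xi_1,\xi_2\}$ and $\xi_+=\max\{\xi_1,\xi_2\}$. BCNZ prove the following.
\begin{itemize}
\item The slope in a partial linear model is root-$n$ estimable if $\xi_+>1/2$ (their Theorem 4.1).
\item If $\xi_+\le1/2$, its minimax risk is at least of order $(\log p/n)^{2\xi_+/(2\xi_++1)}$ (their Theorem 3.1).
\item A general functional is root-$n$ estimable if $\xi_1>1/2$ or $\xi_1\xi_2>1/4$ (their Theorem 5.1).
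\end{itemize}
The last result omits the region $\xi_2>1/2$, $\xi_1\xi_2\le1/4$, which is Area C in their Figure 1. They pose minimax optimality for general functionals as an open problem.

\subsection{Main contributions}

Let $L=\log(np)$ and $\eps=\sqrt{L/n}$. For all $\xi_1,\xi_2\ge0$ and a sufficiently large dictionary, we show that the minimax rate is $n^{-1/2}+B$, where
\begin{equation}\label{eq:poly}
B\asymp
\begin{cases}
(L/n)^{2\xi_+/(2\xi_++1)}, & \xi_+>1/2,\\
(L/n)^{1/2}, & \xi_-=\xi_+=1/2,\\
(L/n)^{1/2}\log(n/L), & \xi_-<\xi_+=1/2,\\
(L/n)^{(\xi_1+\xi_2)/(2\xi_-+1)}, & \xi_+<1/2.
\end{cases}
\end{equation}
Above the threshold only the sparser function matters. Below it both do.

Our first contribution is the lower bound (Theorem \ref{thm:lower}), proved in the Gaussian model of BCNZ. It shows that their bound is not sharp whenever $\xi_-<\xi_+\le1/2$.

The second is an estimator that attains this rate for general linear functionals (Theorem \ref{thm:upper}). It uses neither $\xi_1$ nor $\xi_2$, and it needs weaker moment conditions than those of BCNZ. When $\xi_+>1/2$ and $\xi_->0$, it is asymptotically normal with the same influence function as their estimator (Theorem \ref{thm:clt}). This settles Area C.

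The third removes the conditions on the dictionary and the design. For bounded nuisance functions, the same rate is attained adaptively over any sequence of finite approximating classes of the appropriate size (Theorem \ref{thm:sieve}). That bound is sharp for a mean potential outcome under strict overlap (Theorem \ref{thm:ate}).

All of these results are proved for arbitrary sequences of approximation errors, with $B$ given by \eqref{eq:B} below.

\subsection{Literature review}

Under exact sparsity, \citet{caiguo} give lower bounds for a regression coefficient. For Gaussian designs, \citet{belleczhang} obtain remainders governed by the smaller of the two sparsities. \citet{athey} and \citet{hirshberg} obtain root-$n$ inference from restrictions on the regression, and \citet{wangshah} from a sparse propensity score. \citet{liu} need only one of the two functions to be sparse enough. They treat treatment effects and regression coefficients, and leave efficiency open. These results for a sparse representer rely on a conditional moment restriction, such as the one defining the propensity score, which a general functional does not supply.

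The closest recent work concerns black-box learners with approximation errors $\delta_1,\delta_2$ and stochastic errors $\sigma_1,\sigma_2$. Following \citet{guetal}, the upper bound of \citet{gu} and the lower bound of \citet{hu} show that the worst-case rate in the partial linear model is
\begin{equation}\label{eq:bb}
n^{-1/2}+\delta_1\delta_2+\min\{\delta_2\sigma_1+\sigma_2^2,\ \delta_1\sigma_2+\sigma_1^2\}.
\end{equation}
\citet{gu} also treats general functionals when the regression is the easier function, and the average treatment effect when the representer is. \citet{hu} list other functionals and adaptation to unknown errors as open problems. Theorem \ref{thm:sieve} gives an adaptive upper bound for general functionals when the classes are finite. Their formulation, through localized Rademacher complexity, also allows infinite classes.

Formula \eqref{eq:bb} uses one level of approximation for each function, whereas \eqref{eq:poly} uses all levels at once. For example, take $(\xi_1,\xi_2)=(0.1,0.4)$. The exponent of $L/n$ is $0.306$ for the product of the estimation errors, and $0.345$ for \eqref{eq:bb} at the best pair of sparsity levels. The lower bound of BCNZ has exponent $0.444$. The minimax exponent is $5/12\approx0.417$.

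Our estimators make the errors of the fitted functions nearly orthogonal, in the population, to a family of test functions. This property is known as multiaccuracy \citep{hebert}, and \citet{kim} connect it to propensity weighting. We obtain it by defensive forecasting \citep{vovk} and online-to-batch conversion, as in \citet{gupta}; \citet{okoroafor} gives related second-order guarantees. The weight update combines exponentiated gradient \citep{kivinen} with the polynomial of \citet{catoni}. Restarting an online method to obtain sparse rates goes back to \citet{agarwal} and \citet{gaillard}. The points specific to our problem are to keep the optimal $L_2$ error while enforcing orthogonality, to sum the bias over approximation levels, and to avoid knowing which function is easier.

\subsection{Notations and organization}

We write $\|f\|$ and $\ip fg$ for the norm and inner product of $L_2$ under the law of $W$. For a vector, $|v|_q$ is the $\ell_q$ norm and $|v|_0$ counts the nonzero entries. The Euclidean projection on the ball of radius $R$ is $\Pi_R$, and $[x]_R$ clips each coordinate of $x$ to $[-R,R]$. Throughout, $n\ge\max\{3,8L\}$ and $K\ge3$ is fixed. Unless stated otherwise, $C$ is a constant that depends only on $K$ and may change from line to line.

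Section \ref{sec:profiles} defines the rate. Section \ref{sec:lower} gives the lower bound for a slope, and Section \ref{sec:upper} the upper bound for general functionals. Section \ref{sec:sieve} treats arbitrary sieves, and Section \ref{sec:disc} concludes. Proofs are in the appendix.

\section{Approximate Sparsity}\label{sec:profiles}

\subsection{Approximation profiles}

A \emph{profile} is a nonincreasing sequence $a=(a_s)_{s\ge1}$ in $[0,K]$. It defines a class and an effective sparsity,
\[
\M(a)=\Bigl\{f:\ \min_{|v|_0\le s}\|f-\psi^\top v\|\le a_s\ \text{ for all }s\ge1\Bigr\},
\qquad
k_a=\min\{s\ge1:\ a_s\le\eps\sqrt s\}.
\]
For two profiles let $k_-=\min\{k_a,k_b\}$ and $k_+=\max\{k_a,k_b\}$. Note that $k_+\eps^2\le K^2+1$. Define
\begin{equation}\label{eq:B}
B=B(a,b)=k_-\eps^2+\eps\sum_{s=k_-}^{k_+-1}\frac{\min\{a_s,b_s\}}{\sqrt s}.
\end{equation}
The first term is the squared estimation rate of the easier function. The sum comes from small coefficients of the easier function that line up with undetectable coefficients of the harder one.

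\begin{lemma}\label{lem:B}
(i) Suppose that $k_b\le k_a$. Let $s_i=\min\{2^ik_b,k_a\}$, and let $i_*$ be the first index with $s_{i_*}=k_a$. Then $\eps\sum_{i=0}^{i_*}\sqrt{s_i}\,b_{s_i}\le4B$.

(ii) Let $A\ge1$. Suppose that profiles $a',b'$ satisfy $a'_{s+1}\le Aa_s+1/n$ and $b'_{s+1}\le Ab_s+1/n$ for all $s$. Then $B(a',b')\le C_{A,K}B(a,b)$. Also, replacing $\eps$ by $A\eps$ multiplies $B$ by at most $A^2$.
\end{lemma}

\begin{lemma}\label{lem:poly}
If $a_s=C_0s^{-\xi_1}$ and $b_s=C_0s^{-\xi_2}$ with $\xi_1,\xi_2\ge0$, then \eqref{eq:poly} holds with constants that depend only on $C_0,\xi_1,\xi_2$.
\end{lemma}

The class $\M_{C_0,\xi}$ has the profile $C_0\min\{s,p\}^{-\xi}$. The truncation at $p$ does not affect $B$ when $p\ge k_+$.

\subsection{Examples}

\begin{example}[Strict sparsity]
Let $a_s=K\mathbf 1\{s<s_1\}$ and $b_s=K\mathbf 1\{s<s_2\}$, with $\min\{s_1,s_2\}\eps^2\le1$. Then $B=\min\{s_1,s_2\}L/n$. The larger sparsity may be infinite, in which case one function need not be approximable by the dictionary at all.
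\end{example}

\begin{example}[Two learners]\label{ex:two}
Let $a_s$ equal $K$ for $s<s_1$ and $\delta_1$ for $s\ge s_1$. Define $b$ in the same way from $(s_2,\delta_2)$. Put $\sigma_l=\eps\sqrt{s_l}$ and suppose that $\sigma_l\le1$. If $\delta_2+\sigma_2\le\delta_1+\sigma_1$, then $B\asymp\sigma_2^2+\delta_2(\delta_1+\sigma_1)$. The other case is symmetric, and $n^{-1/2}+B$ has the order of \eqref{eq:bb}.
\end{example}

\section{Lower Bound for Learning Individual Coefficients}\label{sec:lower}

Consider the Gaussian partial linear model
\begin{equation}\label{eq:plm}
Y=D\theta+Z^\top\beta+U,\qquad D=Z^\top\phi+V,
\end{equation}
where $Z\sim N(0,I_p)$, $U\sim N(0,\sigma_U^2)$ and $V\sim N(0,\sigma_V^2)$ are independent. Let $\Lambda(a,b)$ be the set of such laws for which $|\theta|,|\beta|_2,|\phi|_2\le1$, both variances lie in $[1/2,2]$, and $Z^\top\beta\in\M(a)$ and $Z^\top\phi\in\M(b)$ for the dictionary $Z$.

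\begin{assumption}\label{as:p}
For a constant $\nu>0$, $p\ge\max\{n^\nu,k_+^{2+\nu}\}$.
\end{assumption}

\begin{theorem}\label{thm:lower}
Under Assumption \ref{as:p}, there is $c>0$, depending only on $K$ and $\nu$, such that
\[
\inf_{\hat\theta}\sup_{\Lambda(a,b)}\E|\hat\theta-\theta|\ge c\{n^{-1/2}+B(a,b)\}.
\]
\end{theorem}

The proof uses a mixture over supports, as do \citet{caiguo} and BCNZ. The prior of BCNZ gives both vectors about $k_-$ coordinates of size $\eps$. Ours gives the harder vector $k_+$ such coordinates. On the same support it gives the easier vector the largest $\ell_1$ norm that its profile allows, up to a constant. \citet{hu} use a similar asymmetry, at a single approximation level, for classes that they construct.

\begin{remark}\label{rem:p}
For polynomial profiles with $0<\xi_-<1/2$, Assumption \ref{as:p} follows for large $n$ from the condition $p\gg n^{1/(2\xi_-)}$ under which BCNZ prove their upper bounds. Some assumption of this kind is necessary. On $\Lambda(a,b)$,
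\[
\theta=\frac{\E[YD]-\E[YZ]^\top\E[DZ]}{\E[D^2]-|\E[DZ]|_2^2}.
\]
The numerator and denominator have unbiased $U$-statistic estimators with variance $O(1/n+p/n^2)$; compare \citet{dicker}. For $p\lesssim n$, the parametric rate therefore needs no sparsity. The lower bound argument of BCNZ likewise requires $\log(p/k_-^2)$ to be of order $\log p$.
\end{remark}

\section{Upper Bound for Linear Functionals}\label{sec:upper}

\subsection{General methodology and theory}

Let $\V$ be the span of the dictionary, $\Sigma=\E[\psi\psi^\top]$ and $U=Y-\rho_0(X)$. Let $\rho_n$ and $\alpha_n$ be the projections of $\rho_0$ and $\alpha_0$ on $\V$. We measure the remainders $r_1=\rho_0-\rho_n$ and $r_2=\alpha_0-\alpha_n$ by
\[
\omega_n=\max_{l=1,2}\ \min\Bigl\{\sqrt n\,\|r_l\|,\ \sup_{f\in\V,\ \|f\|\le1}\|r_lf\|\Bigr\}.
\]

\begin{assumption}\label{as:mom}
The eigenvalues of $\Sigma$ lie in $[1/K,K]$. The quantities $\E Y^2$, $\E\alpha_0^2$, $\max_j\E[\psi_j^2Y^2]$ and $\omega_n$ are at most $K$. For every $f\in\V$, each of
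\[
\E[m(W,f)^2],\qquad \E[U^2f^2],\qquad \E[\alpha_0^2f^2],\qquad \max_j\E[\psi_j^2f^2]
\]
is at most $K\|f\|^2$.
\end{assumption}

The bias of a cross-fitted estimator is an inner product of two estimation errors. To exploit an $\ell_1$ bound on one of them, we need $|\Sigma(\hat\gamma-\gamma)|_\infty\lesssim\eps$ for the coefficient vector of the other. The first-order conditions of the Lasso give this with the sample Gram matrix in place of $\Sigma$. The following procedure gives it for $\Sigma$ itself.

Put $\ell_1(W,f)=Yf(X)$ and $\ell_2(W,f)=m(W,f)$. We use $\ell=\ell_1$ to learn $\rho_0$, and $\ell=\ell_2$ to learn $\alpha_0$. Let
\[
\Gamma(x)=1+x+x^2/2 .
\]

\emph{One pass.} The inputs are a center $c\in\R^p$ with $|c|_2\le K$ and $N\ge L$ new observations. Set $\lambda=\sqrt{L/(4N)}$, $\eta=1/(4K^3)$ and $w^\pm_{1,j}=1/(2p)$. For $t=1,\dots,N$, compute
\begin{equation}\label{eq:pass}
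\begin{aligned}
v_t&=\Pi_{2K^2}\bigl(\lambda(w_t^+-w_t^-)\bigr),\\
x_{t,j}&=\eta\lambda\bigl\{\ell(W_t,\psi_j)-\psi_j(X_t)\,\psi(X_t)^\top(c+v_t)\bigr\},\\
w^\pm_{t+1,j}&=w^\pm_{t,j}\bigl\{\Gamma(\pm x_{t,j})-\lambda^2\bigr\},\qquad j=1,\dots,p.
\end{aligned}
\end{equation}
The output is $c+N^{-1}\sum_{t=1}^Nv_t$.

\emph{Restarts.} Cut a subsample into blocks of sizes $N_l=2^l\lceil L\rceil$, $l=0,\dots,l_*$, with $l_*$ as large as possible. Let $\lambda_l=\sqrt{L/(4N_l)}$ and $y_{-1}=0$. Obtain $c_l$ from $\Pi_K(y_{l-1})$ by setting to zero the entries of absolute value at most $A\lambda_l$. Here $A$ is a sufficiently large constant that depends only on $K$. Let $y_l$ be the output of one pass over block $l$ with center $c_l$. The fitted function is $\psi^\top y_{l_*}$.

\emph{Cross-fitting.} Split the sample into three folds of nearly equal size, arranged cyclically. For each fold, learn $\hat\rho$ on the next fold and $\hat\alpha$ on the remaining one, as in \citet{neweyrobins}. For $i$ in the given fold, set
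\begin{equation}\label{eq:score}
T_i=m(W_i,\hat\rho)+\hat\alpha(X_i)\{Y_i-\hat\rho(X_i)\}.
\end{equation}
Finally, let $\hat\theta=n^{-1}\sum_iT_i$ and $\hat\sigma^2=n^{-1}\sum_i(T_i-\hat\theta)^2$. Given the values $\psi_j(X_i)$ and $m(W_i,\psi_j)$, the whole computation takes $O(np)$ operations.

\begin{theorem}\label{thm:upper}
Let Assumption \ref{as:mom} hold. For all profiles $a,b$ such that $\rho_0\in\M(a)$ and $\alpha_0\in\M(b)$,
\[
\E|\hat\theta-\theta_0|\le C\{n^{-1/2}+B(a,b)\}.
\]
\end{theorem}

For inference, let the law, the dictionary and the profiles depend on $n$. Define $\theta_n=\E[m(W,\rho_n)]$ and
\[
\Upsilon_n(W)=m(W,\rho_n)-\theta_n+\alpha_n(X)U .
\]

\begin{theorem}\label{thm:clt}
In the setting of Theorem \ref{thm:upper}, suppose that $\sqrt nB\to0$, $k_+\eps^2\to0$ and $\omega_n\to0$. Then
\[
\sqrt n(\hat\theta-\theta_0)=n^{-1/2}\sum_{i=1}^n\Upsilon_n(W_i)+o_P(1).
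\]
Suppose in addition that the variables $\Upsilon_n^2$ are uniformly integrable and $\liminf\E\Upsilon_n^2>0$. Then $\hat\sigma^2=\E\Upsilon_n^2+o_P(1)$, and $\sqrt n(\hat\theta-\theta_0)/\hat\sigma$ converges in distribution to $N(0,1)$.
\end{theorem}

\begin{corollary}\label{cor:plm}
Under Assumption \ref{as:p}, with constants that depend only on $K$ and $\nu$,
\[
\inf_{\hat\theta}\sup_{\Lambda(a,b)}\E|\hat\theta-\theta|\asymp n^{-1/2}+B(a,b).
\]
\end{corollary}

The estimator that attains this rate does not use the fact that $Z$ has identity covariance. Knowing the design covariance therefore does not improve the minimax rate.

\subsection{Discussion on model settings and assumptions}

\begin{remark}
Assumption \ref{as:mom} is implied by Assumption 3 of BCNZ, and by their Assumption 2 in the partial linear model. A bounded or sub-Gaussian dictionary and a bounded $(2+\kappa)$th moment of $Y$ control $\E[\psi_j^2f^2]$ and $\E[\psi_j^2Y^2]$, by H\"older's inequality. Their condition $p\gg n^{1/(2\xi_-)}$ gives $\sqrt n\|r_l\|\to0$, and hence $\omega_n\to0$. Bounded remainders also make $\omega_n$ bounded, whatever the value of $p$.
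\end{remark}

\begin{remark}
For polynomial profiles, $\sqrt nB\to0$ holds exactly when $\xi_+>1/2$ and $L\ll n^{1/2-1/(4\xi_+)}$. These are the conditions of BCNZ for a slope, and $\Upsilon_n$ is the influence function in their Theorem 5.1. So Theorem \ref{thm:clt} gives the conclusions of their Theorems 4.1 and 5.1 and extends the latter to all of Area C. If $\xi_-=0$, Theorem \ref{thm:upper} still gives the root-$n$ rate under these conditions.
\end{remark}

\section{Bounds for General Sieves}\label{sec:sieve}

Assumption \ref{as:mom} excludes redundant dictionaries and localized bases such as splines and wavelets. We now replace the $s$-term combinations by arbitrary classes of comparable size. In this section $p\ge1$ only measures that size.

\begin{assumption}\label{as:sieve}
We have $\mathcal G=L_2(X)$ and $\E[m(W,f)^2]\le K\|f\|^2$ for all $f$. The functions $|\rho_0|$, $|\alpha_0|$ and $\mathrm{Var}(Y\mid X)$ are bounded by $K$. Known nonempty sets $\F_1\subset\F_2\subset\cdots$ of functions bounded by $K$ satisfy
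\[
|\F_s|\le(np)^s,\qquad \min_{f\in\F_s}\|\rho_0-f\|\le a_s,\qquad \min_{f\in\F_s}\|\alpha_0-f\|\le b_s .
\]
\end{assumption}

This covers any dictionary for which the norms $\|\psi_j\|$ and the coefficients of the approximants are bounded by a fixed power of $np$. Take $\F_s$ to be the clipped $s$-term combinations with coefficients on a grid fine enough to cost $1/n$. Then $|\F_s|\le(np)^{O(s)}$, and Lemma \ref{lem:B}(ii) shows that $B$ grows by at most a constant factor.

The estimator again rotates three folds. Here we set $\eta=1/(72K^2)$ and $S=\lceil K^2/\eps^2\rceil$, so that $S\ge k_+$.

\emph{Pilots.} On the first fold we use a min-max rule in the manner of \citet{audibert}. For $l=1,2$, let $(\hat s_l,c_l)$ minimize
\begin{equation}\label{eq:pilot}
\max_{s'\le S,\ f'\in\F_{s'}}\Bigl\{\sum_i\log\Gamma\bigl(\eta\{f(X_i)^2-f'(X_i)^2-2\ell_l(W_i,f-f')\}\bigr)+6L(s-s')\Bigr\}
\end{equation}
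over $s\le S$ and $f\in\F_s$. Put $c=(c_1,c_2)$.

\emph{Joint calibration.} For a pair of functions $u=(u_1,u_2)$, let $Ju=(u_2,-u_1)$ and $\ell(W,u)=\ell_1(W,u_1)+\ell_2(W,u_2)$. The test functions of level $s\le S$ are the pairs $(h,0)$ and $(0,h)$ with
\[
h=[2^i(f-f')]_1,\qquad f,f'\in\F_s,\quad i\in\mathbb Z,\quad |i|\le n,
\]
listed with repetitions. Each has initial weight $w_{1,u}=(np)^{-6s}$. Let $\mu_1=0$. At step $t$ of the second fold, put $z_t=\sum_uw_{t,u}u$ and define the pair $f_t$ pointwise by
\begin{equation}\label{eq:fixed}
f_t=[\,c+z_t+\mu_tJ(f_t-c)\,]_K .
\end{equation}
This equation has a unique solution (Lemma \ref{lem:joint}). With $G_t(u)=\ell(W_t,u)-u(X_t)^\top f_t(X_t)$, update
\[
w_{t+1,u}=w_{t,u}\bigl\{\Gamma(\eta G_t(u))-\tfrac14|u(X_t)|_2^2\bigr\},\qquad
\mu_{t+1}=\mu_t+\eta\,G_t\bigl(J(f_t-c)\bigr).
\]
Let $\bar f=(\bar f_1,\bar f_2)$ be the average of the $f_t$.

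\emph{Evaluation.} On the third fold, use the score \eqref{eq:score} with $\hat\rho=\bar f_1$ and $\hat\alpha=c_2$. Define $\hat\theta$ and $\hat\sigma^2$ as before.

The pair $(\bar f_1,c_2)$ has small bias when the representer is easier, and $(c_1,\bar f_2)$ has small bias when the regression is easier. The scalar $\mu_t$ forces these two biases to agree up to $O(n^{-1/2})$. Thus we never have to decide which case holds.

\begin{theorem}\label{thm:sieve}
Under Assumption \ref{as:sieve}, this estimator satisfies $\E|\hat\theta-\theta_0|\le C\{n^{-1/2}+B(a,b)\}$. If $\sqrt nB\to0$ and $k_+\eps^2\to0$, the conclusions of Theorem \ref{thm:clt} hold with $\Upsilon_n$ replaced by the efficient influence function $m(W,\rho_0)-\theta_0+\alpha_0(X)U$.
\end{theorem}

For the converse, let $X=(D,Z)$ with $D\in\{0,1\}$, and let $m(W,f)=f(1,Z)$. Under unconfoundedness, $\theta_0$ is the mean outcome under treatment.

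\begin{theorem}\label{thm:ate}
Let Assumption \ref{as:p} hold. There are sets $\F_s$ for which the minimax risk for this functional is at least $c\{n^{-1/2}+B(a,b)\}$, where $c>0$ depends only on $K$ and $\nu$. The risk is taken over laws that satisfy Assumption \ref{as:sieve} and have $2/5\le P(D=1\mid Z)\le2/3$.
\end{theorem}

\section{Discussion}\label{sec:disc}

Under approximate sparsity, no linear functional covered by our assumptions is harder to estimate than the slope in the Gaussian partial linear model. The rate for that slope is the symmetric expression $n^{-1/2}+B(a,b)$. Particular functionals can be easier. For example, the parametric rate is available whenever the representer is known.

Some questions are not settled here. We do not determine the rate for dictionaries too small for Assumption \ref{as:p}, where Remark \ref{rem:p} shows that the answer changes. Both estimators use the constant $K$, and we have not tried to optimize numerical constants. The estimator of Section \ref{sec:sieve} enumerates the classes $\F_s$, so it shows what is statistically possible but is not computationally efficient.

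\appendix

\section{Proofs for Section \ref{sec:profiles}}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Let $t_0=\eps$ and $t_s=\min\{\eps,a_s/\sqrt s,b_s/\sqrt s\}$. This sequence is nonincreasing, and $B=\eps\sum_{0\le s<k_+}t_s$.

(i) If $k_b\le s\le k_a$ and $r<s$, then $b_s/\sqrt s\le t_r$. Hence $\sqrt s\,b_s\le2\sum_{\lfloor s/2\rfloor\le r<s}t_r$. These ranges of $r$ are disjoint for $s=s_0,\dots,s_{i_*-1}$. So those terms contribute at most $2B$, and the last term contributes at most $2B$.

(ii) Let $M=\lceil(A+1)^2\rceil$. Then $k'_+\le Mk_+$, and $t'_s\le At_{s-1}+1/(n\sqrt s)$ for $s\ge1$. By monotonicity of $t_s$,
\[
B(a',b')\le(1+AM)B(a,b)+2\eps\sqrt{Mk_+}/n .
\]
The last term is at most $C_{A,K}/n$, and $1/n\le\eps^2\le B$. Replacing $\eps$ by $A\eps$ does not increase $k_+$ and multiplies each $t_s$ by at most $A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
We have $k_-\asymp\eps^{-2/(2\xi_++1)}$ and $k_+\asymp\eps^{-2/(2\xi_-+1)}$. Therefore
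\[
B\asymp\eps k_-^{1/2-\xi_+}+\eps\sum_{k_-\le s<k_+}s^{-1/2-\xi_+}.
\]
This has order $\eps k_-^{1/2-\xi_+}$ if $\xi_+>1/2$, order $\eps\{1+\log(k_+/k_-)\}$ if $\xi_+=1/2$, and order $\eps k_+^{1/2-\xi_+}$ if $\xi_+<1/2$. Substituting the orders of $k_\pm$ gives \eqref{eq:poly}.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Write $k=k_+$. For $v\in\R^k$, let $v_{>s}$ be the vector obtained by setting its first $s$ entries to zero.

\begin{lemma}\label{lem:vectors}
There are $\beta^*,\phi^*\in[0,\eps]^k$ with $(\beta^*)^\top\phi^*\ge B/3$ such that $|\beta^*_{>s}|_2\le\sqrt2a_s$ and $|\phi^*_{>s}|_2\le\sqrt2b_s$ for all $s\ge1$.
\end{lemma}

\begin{proof}
By symmetry assume that $k_b\le k_a=k$. Only $s<k$ needs to be checked. Take $\beta^*=(\eps,\dots,\eps)$. Then $|\beta^*_{>s}|_2\le\eps\sqrt{k-1}<a_{k-1}\le a_s$.

Let $d_s=\eps\sqrt{k_b}$ for $s\le k_b$, $d_s=b_{s-1}$ for $k_b<s\le k$, and $d_{k+1}=0$. This sequence is nonincreasing. With $\mathbf 1_s$ the indicator of the first $s$ coordinates, put
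\[
\phi^*=\sum_{s=1}^k(d_s-d_{s+1})\frac{\mathbf 1_s}{\sqrt s}.
\]
The terms with $s<k_b$ vanish, so $|\phi^*|_\infty\le d_{k_b}/\sqrt{k_b}=\eps$. The triangle inequality gives $|\phi^*_{>s}|_2\le d_{s+1}$. For $s\ge k_b$ this equals $b_s$. For $s<k_b$ it equals $\eps\sqrt{k_b}\le\sqrt2\,\eps\sqrt{k_b-1}\le\sqrt2b_s$. Finally, summation by parts gives
\[
|\phi^*|_1=\sum_{s=1}^kd_s(\sqrt s-\sqrt{s-1})\ge\eps k_b+\sum_{s=k_b}^{k-1}\frac{b_s}{3\sqrt s}\ge\frac B{3\eps}.\qedhere
\]
\end{proof}

Fix $\kappa>0$, depending only on $K$ and $\nu$, such that
\begin{equation}\label{eq:kappa}
\kappa^2(K^2+1)\le1/64,\qquad 10\kappa^2(1+1/\nu)\le\nu/(2+\nu).
\end{equation}
Take $k$ disjoint blocks of $M=\lfloor p/k\rfloor$ coordinates. A placement $\pi\in\{1,\dots,M\}^k$ selects one coordinate in each block. Let $\beta_\pi,\phi_\pi\in\R^p$ have the entries $\kappa\beta_i^*$ and $\kappa\phi_i^*$ at the selected coordinate of block $i$, and zeros elsewhere. Their squared norms are at most $\kappa^2k\eps^2\le1/64$. Their inner product does not depend on $\pi$ and is at least $\kappa^2B/3$. Let $H(\pi,\pi')$ count the blocks in which two placements agree.

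\begin{lemma}\label{lem:mixture}
Let laws $P_\pi$ of one observation have densities $q_\pi$ with respect to $P_0$, and suppose that
\[
(\E_0[q_\pi q_{\pi'}])^n\le\exp\{10\kappa^2LH(\pi,\pi')\}.
\]
Suppose that a parameter equals $0$ at $P_0$ and $\vartheta$ at every $P_\pi$. Then every estimator has expected absolute error at least $|\vartheta|/(4e^2)$ under one of these laws.
\end{lemma}

\begin{proof}
Let $q$ be the density of the uniform mixture of the $P_\pi^{n}$ with respect to $P_0^n$. For independent uniform placements, $H$ is binomial with parameters $k$ and $1/M$. By Assumption \ref{as:p} and \eqref{eq:kappa},
\[
\E_0q^2\le\bigl\{1+(np)^{10\kappa^2}/M\bigr\}^k\le\exp\bigl\{2k^2(np)^{10\kappa^2}/p\bigr\}\le e^2 .
\]
The inequalities of Cauchy--Schwarz and H\"older give $2\E_0\min\{1,q\}\ge(\E_0\sqrt q)^2\ge1/\E_0q^2$. The risks under $P_0^n$ and under the mixture add up to at least $|\vartheta|\,\E_0\min\{1,q\}$.
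\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $P_0$ have $\theta=0$, $\beta=\phi=0$ and unit variances. Changing $\theta$ to $n^{-1/2}$ gives a Kullback--Leibler divergence of $1/2$ for the sample. The two-point bound yields the term $n^{-1/2}$.

For the other term, let $P_\pi$ have coefficients $\beta_\pi,\phi_\pi$ and
\[
\theta=-\beta_\pi^\top\phi_\pi,\qquad\sigma_V^2=1-|\phi_\pi|_2^2,\qquad\sigma_U^2=1+\theta^2-|\beta_\pi|_2^2 .
\]
These laws are in $\Lambda(a,b)$ by Lemma \ref{lem:vectors} and \eqref{eq:kappa}. Under $P_\pi$, the covariance of $(Y,D,Z)$ is $I+\Omega_\pi$, where
\[
\Omega_\pi=\begin{pmatrix}0&Q_\pi^\top\\Q_\pi&0\end{pmatrix},\qquad Q_\pi=(\beta_\pi+\theta\phi_\pi,\ \phi_\pi)\in\R^{p\times2}.
\]
Each row of $Q_\pi$ has squared norm at most $5\kappa^2\eps^2$. The nonzero row in a given block does not depend on $\pi$. So $Q_\pi^\top Q_{\pi'}$ is positive semidefinite, with trace $\tau\le5\kappa^2\eps^2H(\pi,\pi')\le1/2$. In particular, $\Omega_\pi$ has operator norm less than one. Gaussian integration and Sylvester's identity give
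\[
\E_0[q_\pi q_{\pi'}]=\det(I-\Omega_\pi\Omega_{\pi'})^{-1/2}=\det(I_2-Q_\pi^\top Q_{\pi'})^{-1}\le(1-\tau)^{-1}\le e^{2\tau}.
\]
Since $n\eps^2=L$, Lemma \ref{lem:mixture} applies with $|\vartheta|\ge\kappa^2B/3$.
\end{proof}

\section{Proofs for Section \ref{sec:upper}}\label{app:upper}

We identify $v\in\R^p$ with the function $\psi^\top v$, so that $\ip uv=u^\top\Sigma v$. Let $\gamma$ be the coefficient vector of $\rho_n$ if $\ell=\ell_1$, and of $\alpha_n$ if $\ell=\ell_2$. In both cases $\E[\ell(W,\psi_j)]=(\Sigma\gamma)_j$ and $|\gamma|_2\le K$. We write $\E_t$ for expectation given everything that precedes step $t$. Every fold has at least $n/4$ observations.

\begin{lemma}\label{lem:pass}
Let Assumption \ref{as:mom} hold, and let $y$ be the output of one pass with a fixed center $c$ and $N\le n$. There is $C_1$, depending only on $K$, such that $\E|\Sigma(y-\gamma)|_\infty\le C_1\lambda$ and, for every $u\in\R^p$,
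\[
\E\bigl[\|y-\gamma\|^2+\lambda|y-c|_1\bigr]\le C_1\bigl\{\lambda|u-c|_1+\|u-\gamma\|^2+\lambda^2\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\gamma-c$, $e_t=\delta-v_t$, $z_t=\lambda(w_t^+-w_t^-)$ and $\Phi_t=\sum_j(w_{t,j}^++w_{t,j}^-)$. Bars denote averages over $t$, so $\bar e=\gamma-y$.

We have $\E_tx_{t,j}=\eta\lambda(\Sigma e_t)_j$. Since $|c+v_t|_2\le3K^2$, Assumption \ref{as:mom} gives $\E_tx_{t,j}^2\le\eta^2\lambda^2(K+3K^3)^2\le\lambda^2$. So Lemma \ref{lem:weights} applies to the $2p$ weights with $d_{t,h}=\lambda^2\le1/4$. It gives
\[
\E_t\Phi_{t+1}-\Phi_t\le\eta\ip{z_t}{e_t}-\lambda^2\Phi_t/2 .
\]

We claim that $\ip{z_t}{e_t}\le\ip{v_t}{e_t}$. This is clear if $z_t=v_t$. Otherwise $z_t$ is a multiple of $v_t$ by a factor larger than one, and $|v_t|_2=2K^2$. Then $\|v_t\|\ge2K^{3/2}\ge\|\delta\|$, so $\ip{v_t}{e_t}\le0$ and the claim follows.

Next, $\lambda\Phi_t\ge|v_t|_1$ and $\ip{v_t}{e_t}=\ip\delta{e_t}-\|e_t\|^2$. Summing over $t$ and using convexity, we obtain
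\begin{equation}\label{eq:pot}
\E\Phi_{N+1}+N\,\E\bigl[\eta\|\bar e\|^2+\lambda|\bar v|_1/2\bigr]\le1+\eta N\,\E\ip\delta{\bar e}.
\end{equation}
In particular, $\E\Phi_{N+1}\le1+\eta N\|\delta\|^2/4\le1+n$. The second part of Lemma \ref{lem:weights}, applied with both signs, now gives
\[
\eta\lambda N\,\E|\Sigma\bar e|_\infty\le\E\Xi+2\log(2p)+8N\lambda^2\le CL=4CN\lambda^2 .
\]
This is the first assertion. For the second, insert
\[
\ip\delta{\bar e}\le|u-c|_1|\Sigma\bar e|_\infty+\tfrac12\|\gamma-u\|^2+\tfrac12\|\bar e\|^2
\]
into \eqref{eq:pot} and use $1/N\le4\lambda^2$.
\end{proof}

Let $\rho^{(s)}$ and $\alpha^{(s)}$ be best $s$-term approximations of $\rho_0$ and $\alpha_0$.

\begin{lemma}\label{lem:restart}
Let Assumption \ref{as:mom} hold, let $\rho_0\in\M(a)$, and take $A=8KC_1$. Then
\[
\E\|\hat\rho-\rho_n\|^2\le Ck_a\eps^2,\qquad
\E|\hat\rho-\rho^{(k_a)}|_1\le Ck_a\eps,\qquad
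\E|\Sigma(\hat\rho-\rho_n)|_\infty\le C\eps .
\]
The same holds for $\hat\alpha$, with $k_b$ in place of $k_a$, if $\alpha_0\in\M(b)$.
\end{lemma}

\begin{proof}
Let $u=\rho^{(k_a)}$. Projection on $\V$ is a contraction, so $\|u-\gamma\|^2\le k_a\eps^2\le4k_a\lambda_l^2$ for every $l$.

Suppose that $c$ is obtained from a vector $y$ by zeroing the entries of absolute value at most $\tau$. Off the support of $u$ we have $|c_j|\le(y_j-u_j)^2/\tau$. On that support, $|c_j-u_j|\le\tau+|y_j-u_j|\le2\tau+(y_j-u_j)^2/\tau$. Thus $|c-u|_1\le2k_a\tau+|y-u|_2^2/\tau$. Apply this with $y=\Pi_K(y_{l-1})$ and $\tau=A\lambda_l$. Since $\Pi_K$ does not increase the Euclidean distance to $\gamma$,
\begin{equation}\label{eq:center}
\lambda_l|c_l-u|_1\le Ck_a\lambda_l^2+(2K/A)\|y_{l-1}-\gamma\|^2 .
\end{equation}

Let $E_l=\E\|y_l-\gamma\|^2$. Lemma \ref{lem:pass}, applied conditionally on the earlier blocks, and \eqref{eq:center} give $E_l\le E_{l-1}/4+Ck_a\lambda_l^2$. Put $\lambda_{-1}^2=2\lambda_0^2\ge1/4$. Because $\lambda_{l-1}^2=2\lambda_l^2$,
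\[
E_l/\lambda_l^2\le\tfrac12E_{l-1}/\lambda_{l-1}^2+Ck_a .
\]
Also $E_{-1}\le K$, so $E_l\le Ck_a\lambda_l^2$ for all $l$. The last block has at least $n/16$ observations, so $\eps/2\le\lambda_{l_*}\le2\eps$. The three bounds follow from Lemma \ref{lem:pass} and \eqref{eq:center} at $l=l_*$.
\end{proof}

Fix an evaluation fold $I$, and let $\E'$ be expectation given the other two folds. For a function $R$ of one observation, possibly depending on those folds, define
\[
\N(R)=\frac1{|I|}\,\E'\Bigl[\Bigl|\sum_{i\in I}R(W_i)\Bigr|+\Bigl(\sum_{i\in I}R(W_i)^2\Bigr)^{1/2}\Bigr].
\]
This is a seminorm. First and second moment bounds give
\begin{equation}\label{eq:N}
\N(R)\le2\E'|R|,\qquad \N(R)\le|\E'R|+4\|R\|/\sqrt n .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:clt}]
Let $\Delta_1=\hat\rho-\rho_n$, $\Delta_2=\hat\alpha-\alpha_n$ and $R=T-\theta_0-\Upsilon_n$. Expanding the score gives
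\[
R=\{m(W,\Delta_1)-\alpha_0\Delta_1+\Delta_2U\}+\{r_1\hat\alpha+r_2\Delta_1\}-\Delta_1\Delta_2-\ip{r_1}{r_2},
\]
where we used $\theta_0-\theta_n=\ip{r_1}{r_2}$. We show in two steps that
\begin{equation}\label{eq:main}
\E\N(R)\le C\bigl\{B+(\eps\sqrt{k_+}+\omega_n)/\sqrt n\bigr\}.
\end{equation}

\textbf{Step 1:} the centered terms.

The first brace has conditional mean zero and norm at most $C(\|\Delta_1\|+\|\Delta_2\|)$. By \eqref{eq:N} and Lemma \ref{lem:restart}, it contributes at most $C\eps\sqrt{k_+/n}$. For $f\in\V$, the product $r_lf$ has mean zero. The two bounds in \eqref{eq:N} then give $\N(r_lf)\le4\omega_n\|f\|/\sqrt n$. Since $\E\|\hat\alpha\|+\E\|\Delta_1\|\le C$, the second brace contributes at most $C\omega_n/\sqrt n$.

\textbf{Step 2:} the product terms.

These are symmetric in the two functions, so assume that $k_b\le k_a$. By Lemma \ref{lem:B}(i),
\[
|\ip{r_1}{r_2}|\le a_{k_a}b_{k_a}\le\eps\sqrt{k_a}\,b_{k_a}\le4B .
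\]
Let $h=\hat\alpha-\alpha^{(k_a)}$, so that $\|\Delta_2-h\|\le b_{k_a}$. With $s_i$ as in Lemma \ref{lem:B}(i), the difference $\alpha^{(s_{i+1})}-\alpha^{(s_i)}$ has at most $3s_i$ nonzero coefficients and norm at most $2b_{s_i}$. Its $\ell_1$ norm is therefore at most $2\sqrt{3Ks_i}\,b_{s_i}$. Telescoping from $s_0=k_b$ and using Lemma \ref{lem:restart}, we get
\[
\eps\,\E|h|_1\le Ck_b\eps^2+C\eps\sum_i\sqrt{s_i}\,b_{s_i}\le CB .
\]
Apply the second bound of \eqref{eq:N} to each $\Delta_1\psi_j$, and the first to $\Delta_1(\Delta_2-h)$. This gives
\[
\N(\Delta_1\Delta_2)\le|h|_1\bigl\{|\Sigma\Delta_1|_\infty+4\sqrt{K/n}\,\|\Delta_1\|\bigr\}+2\|\Delta_1\|\,b_{k_a}.
\]
The functions $h$ and $\Delta_1$ come from different folds and are independent. By Lemma \ref{lem:restart}, the expectation of the right side is at most $C\eps\,\E|h|_1+C\eps\sqrt{k_a}\,b_{k_a}\le CB$. This proves \eqref{eq:main}.

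\textbf{Step 3:} conclusion.

We have $\E\Upsilon_n=0$ and $\E\Upsilon_n^2\le C$. Adding \eqref{eq:main} over the folds proves Theorem \ref{thm:upper}.

Under the conditions of Theorem \ref{thm:clt}, the right side of \eqref{eq:main} is $o(n^{-1/2})$. Writing $R_i=T_i-\theta_0-\Upsilon_n(W_i)$, we get both $n^{-1/2}\sum_iR_i=o_P(1)$ and $n^{-1}\sum_iR_i^2=o_P(1)$. The first statement is the linear expansion. The second shows that $\hat\sigma$ differs by $o_P(1)$ from the sample standard deviation of the $\Upsilon_n(W_i)$. Uniform integrability gives the law of large numbers for $\Upsilon_n^2$ and the Lindeberg condition, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plm}]
The lower bound is Theorem \ref{thm:lower}. For the upper bound, use the dictionary $(D,Z^\top)^\top$, let $\mathcal G$ be its span, and let $m(W,f)$ be the coefficient of $D$ in $f$. Then $\rho_0=D\theta+Z^\top\beta$ and $\alpha_0=(D-Z^\top\phi)/\sigma_V^2$, so $\omega_n=0$.

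The linear map from $(V,Z)$ to $(D,Z)$ and its inverse have norm at most $2$. Hence the eigenvalues of $\Sigma$ lie in $[1/8,8]$. Centered jointly Gaussian variables satisfy $\E[f^2g^2]\le3\|f\|^2\|g\|^2$. So Assumption \ref{as:mom} holds with an absolute constant. The two functions have profiles given by $a'_1=b'_1=2K$, $a'_{s+1}=a_s$ and $b'_{s+1}=2b_s$. Apply Theorem \ref{thm:upper} with a larger $K$, and then Lemma \ref{lem:B}(ii), which also covers the change from $p$ to $p+1$.
\end{proof}

\section{Proofs for Section \ref{sec:sieve}}

Write $g=(g_1,g_2)=(\rho_0,\alpha_0)$, and let $N\ge n/4$ be the size of the fold in use. Assumption \ref{as:sieve} gives $\E[\ell_l(W,f)]=\ip{g_l}f$ and $\|\ell_l(W,f)\|\le2K\|f\|$. The scores have bounded second moments, so in proving Theorem \ref{thm:sieve} we may assume that $n$ exceeds a constant depending on $K$.

\begin{lemma}\label{lem:pilot}
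Under Assumption \ref{as:sieve}, $\E[\|c_1-\rho_0\|^2+\hat s_1\eps^2]\le Ck_a\eps^2$ and $\E[\|c_2-\alpha_0\|^2+\hat s_2\eps^2]\le Ck_b\eps^2$.
\end{lemma}

\begin{proof}
Fix $l$ and let $y=f(X)^2-f'(X)^2-2\ell_l(W,f-f')$. Then
\[
\E y=\|f-g_l\|^2-\|f'-g_l\|^2,\qquad \E y^2\le36K^2\|f-f'\|^2\le\eta^{-1}\bigl(\|f-g_l\|^2+\|f'-g_l\|^2\bigr).
\]
Since $\Gamma(x)\Gamma(-x)=1+x^4/4\ge1$, we have $\E[\Gamma(\eta y)^{\pm1}]\le\exp(\pm\eta\E y+\eta^2\E y^2/2)$.

Put $Q=Q(s,f)=N\eta\|f-g_l\|^2+6sL$ and $Q'=Q(s',f')$. By Markov's inequality, the expression maximized in \eqref{eq:pilot} is within $(Q+Q')/2$ of $Q-Q'$, except with probability $2e^{-3(s+s')L}$. By a union bound, this holds for all pairs except with probability $2(\sum_{s\ge1}e^{-2sL})^2\le8n^{-4}$.

On that event, the criterion at $(s,f)$ lies between $Q/2-\frac32\min Q'$ and $3Q/2$. Its minimizer therefore has $Q\le6\min Q'$. This minimum is at most $Ck_aL$ for $l=1$ and $Ck_bL$ for $l=2$. Off the event, $Q\le Cn$. Take expectations and divide by $n$.
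\end{proof}

\begin{lemma}\label{lem:joint}
Let Assumption \ref{as:sieve} hold. Equation \eqref{eq:fixed} has a unique solution, which is measurable. Put $\delta=g-c$ and $\bar e=g-\bar f$. Conditionally on the pilots, the following hold.
\begin{enumerate}
\item[(i)] $\E\|\bar e\|^2\le\|\delta\|^2+C/n$.
\item[(ii)] $\E|\ip{\bar e_1}{\delta_2}-\ip{\bar e_2}{\delta_1}|\le C(\|\delta\|+n^{-1/2})/\sqrt n$.
\item[(iii)] There is a variable $\zeta\ge0$ with $\E\zeta\le C$ such that, for $l=1,2$, all $s\le S$ and all $f,f'\in\F_s$,
\[
|\ip{f-f'}{\bar e_l}|\le\zeta\,\eps\sqrt s\,(\|f-f'\|+1/n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At each point, \eqref{eq:fixed} has the form $f=[y+\mu Jf]_K$ on the square $[-K,K]^2$. A solution exists by Brouwer's theorem. Clipping is the projection on a convex set, so two solutions satisfy $|f-f'|_2^2\le\mu(f-f')^\top J(f-f')=0$. By uniqueness and compactness, the solution is continuous in $(y,\mu)$.

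\textbf{Step 1:} a potential inequality.

Put $v_t=f_t-c$ and $e_t=g-f_t=\delta-v_t$. We have $\E_tG_t(u)=\ip u{e_t}$ and $\E_tG_t(u)^2\le36K^2\|u\|^2=\|u\|^2/(2\eta)$. There are at most $2(2n+1)(np)^{2s}\le(np)^{5s}$ test functions of level $s$, so the initial weights sum to at most one. Thus Lemma \ref{lem:weights} applies with $x_{t,u}=\eta G_t(u)$, $d_{t,u}=|u(X_t)|_2^2/4$ and $\bar d_u=\|u\|^2/4$.

Since $g$ takes values in the square, the projection inequality for \eqref{eq:fixed} gives, pointwise, $(z_t+\mu_tJv_t)^\top e_t\le v_t^\top e_t$. Let $\Phi_t=\sum_uw_{t,u}$ and $\Psi_t=\Phi_t+\mu_t^2/2$. Then
\[
\E_t\Psi_{t+1}-\Psi_t\le\eta\ip{z_t+\mu_tJv_t}{e_t}+\frac\eta4\|v_t\|^2\le\frac\eta2\Bigl(\|\delta\|^2-\|e_t\|^2-\frac12\|v_t\|^2\Bigr).
\]
Summing over $t$ yields
\begin{equation}\label{eq:pot2}
\E\Psi_{N+1}+\frac\eta2\sum_{t=1}^N\E\Bigl[\|e_t\|^2+\frac12\|v_t\|^2\Bigr]\le1+\frac{\eta N}2\|\delta\|^2 .
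\end{equation}
Part (i) follows by convexity.

\textbf{Step 2:} proof of (ii).

Because $\ip{Jv_t}{v_t}=0$,
\[
\frac1N\sum_t\E_tG_t(Jv_t)=\ip{J\bar v}{\delta}=\ip{\bar e_1}{\delta_2}-\ip{\bar e_2}{\delta_1}.
\]
On the other hand, $\sum_tG_t(Jv_t)=\mu_{N+1}/\eta$. The difference between the two sums is a martingale with second moment at most $C\sum_t\E\|v_t\|^2$. By \eqref{eq:pot2}, both this quantity and $\E\mu_{N+1}^2$ are at most $C(1+N\|\delta\|^2)$. This proves (ii).

\textbf{Step 3:} proof of (iii).

By \eqref{eq:pot2}, $\E\Phi_{N+1}\le Cn$. Lemma \ref{lem:weights} provides $\Xi\ge0$ with $\E\Xi\le CL$ such that every test function $u$ of level $s$ satisfies
\begin{equation}\label{eq:test}
\eta N|\ip u{\bar e}|\le\Xi+12sL+2N\|u\|^2 .
\end{equation}
Here we used that $-u$ is also a test function of level $s$.

Let $h=f-f'$ and $\sigma=\|h\|+1/n$. Choose $\tau=2^i$ in the interval $(\eps\sqrt s/(2\sigma),\ \eps\sqrt s/\sigma]$. Then $|i|\le C\log n\le n$, so $[\tau h]_1$ is a test function in either coordinate. Its squared norm is at most $s\eps^2$. By \eqref{eq:test},
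\[
|\ip{[\tau h]_1}{\bar e_l}|\le C(1+\Xi/L)s\eps^2 .
\]
Pointwise, $|h-[\tau h]_1/\tau|\le\tau h^2$ and $|\bar e_l|\le2K$. Therefore
\[
|\ip h{\bar e_l}|\le C(1+\Xi/L)s\eps^2/\tau+2K\tau\|h\|^2\le C(1+\Xi/L)\,\eps\sqrt s\,\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Lemmas \ref{lem:pilot} and \ref{lem:joint}(i) give $\E\|\delta\|^2+\E\|\bar e\|^2\le Ck_+\eps^2$.

Suppose first that $k_b\le k_a$, and let $\alpha^{(s)}$ be a closest element of $\F_s$ to $\alpha_0$. With $s_i$ as in Lemma \ref{lem:B}(i),
\[
\delta_2=(\alpha^{(k_b)}-c_2)+\sum_{i<i_*}(\alpha^{(s_{i+1})}-\alpha^{(s_i)})+(\alpha_0-\alpha^{(k_a)}).
\]
Take inner products with $\bar e_1$. Use Lemma \ref{lem:joint}(iii) at level $\max\{\hat s_2,k_b\}$ for the first term, and at level $s_{i+1}\le2s_i$ for the terms of the sum. Use Cauchy--Schwarz for the last term. Taking expectations first given the pilots, we get
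\[
\E|\ip{\bar e_1}{\delta_2}|\le C\,\E\bigl[(\hat s_2+k_b)\eps^2+\|\delta_2\|^2\bigr]+C\eps\sum_{i\le i_*}\sqrt{s_i}\,b_{s_i}+C/n\le CB .
\]
If $k_a<k_b$, the same argument gives $\E|\ip{\bar e_2}{\delta_1}|\le CB$. By Lemma \ref{lem:joint}(ii), in both cases
\[
\E|\ip{\bar e_1}{\delta_2}|\le C\bigl(B+\eps\sqrt{k_+/n}\bigr).
\]

The difference between the score and $m(W,\rho_0)+\alpha_0U$ is
\[
R=-m(W,\bar e_1)+\alpha_0\bar e_1-\delta_2U-\bar e_1\delta_2 .
\]
It has $\E'R=-\ip{\bar e_1}{\delta_2}$ and $\|R\|\le C(\|\bar e_1\|+\|\delta_2\|)$. By \eqref{eq:N}, the bound \eqref{eq:main} holds without the term $\omega_n$. Step 3 of the proof of Theorems \ref{thm:upper} and \ref{thm:clt} finishes the argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ate}]
We perturb the covariate density together with the propensity score, as in \citet{robins}, and use the vectors of Appendix \ref{app:lower}. Under $P_0$, let $Z\sim N(0,I_p)$ and let $D$ be an independent Bernoulli$(1/2)$ variable. Let $Y$ be $D$ times an independent uniform sign. Put $F_\pi=[Z^\top\beta_\pi]_{1/4}$ and $G_\pi=[Z^\top\phi_\pi]_{1/4}$. Define $P_\pi$ by the density
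\[
q_\pi=1+YF_\pi+2(1-D)G_\pi ,
\]
which is positive and has mean one by symmetry. Under $P_\pi$, the covariate $Z$ has density $1+G_\pi$ with respect to its null law, and
\[
P(D=1\mid Z)=\frac1{2(1+G_\pi)},\quad \rho_0=DF_\pi,\quad \alpha_0=2D(1+G_\pi),\quad \theta_0=\E_0[F_\pi G_\pi].
\]
The propensity score lies in $[2/5,2/3]$, and $\E[m(W,f)^2]=\E[\alpha_0f^2]\le\frac52\|f\|^2$.

Let $\F_s$ consist of $D/(4\sqrt n)$ and of all functions $DF_\pi$ and $2D(1+G_\pi)$ computed from only the first $r$ blocks, for $0\le r\le\min\{s,k_+\}$. Then $|\F_s|\le1+2(s+1)p^s\le(np)^s$. Under each $P_\pi$ we have $\|Dh(Z)\|^2=\E_0[h(Z)^2]/2$, and clipping is a contraction. By Lemma \ref{lem:vectors}, the two approximation errors are at most $\kappa a_s$ and $2\kappa b_s$. Hence $P_0$ and all $P_\pi$ satisfy Assumption \ref{as:sieve}.

We use the following identity of \citet{price}. If $\zeta,\zeta'$ are centered jointly Gaussian variables with covariance $\varrho\ge0$, then
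\[
\E\bigl([\zeta]_{1/4}[\zeta']_{1/4}\bigr)=\int_0^\varrho P_r\bigl(|\zeta|<\tfrac14,\ |\zeta'|<\tfrac14\bigr)\,dr ,
\]
where $P_r$ is the Gaussian law with the same variances and covariance $r$. For variances at most $1/64$, Chebyshev's inequality puts the integrand in $[1/2,1]$. So $\theta_0$, which does not depend on $\pi$, is at least $\kappa^2B/6$. The same identity gives
\[
\E_0[q_\pi q_{\pi'}]=1+\tfrac12\E_0[F_\pi F_{\pi'}]+2\E_0[G_\pi G_{\pi'}]\le1+\tfrac52\kappa^2\eps^2H(\pi,\pi').
\]
Lemma \ref{lem:mixture} yields the term $B$.

For the term $n^{-1/2}$, compare $P_0$ with the law of density $1+Y/(4\sqrt n)$. This law satisfies Assumption \ref{as:sieve} and has $\theta_0=1/(4\sqrt n)$. Its $\chi^2$ divergence from $P_0$ is $1/(32n)$ per observation, so the two-point bound applies.
\end{proof}

\section{A General Lemma}

\begin{lemma}\label{lem:weights}
Let $h$ range over a finite set, and let constants $w_{1,h}>0$ satisfy $\sum_hw_{1,h}\le1$. Suppose that $x_{t,h}$ and $d_{t,h}$ are revealed at step $t$, with
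\[
0\le d_{t,h}\le1/4,\qquad \E_tx_{t,h}^2\le\E_td_{t,h}\le\bar d_h
\]
for constants $\bar d_h$. Define $w_{t+1,h}=w_{t,h}\{\Gamma(x_{t,h})-d_{t,h}\}$ and $\Phi_t=\sum_hw_{t,h}$. Then the weights are positive, and
\[
\E_t\Phi_{t+1}-\Phi_t\le\sum_hw_{t,h}\bigl(\E_tx_{t,h}-\tfrac12\E_td_{t,h}\bigr).
\]
Moreover, there is a variable $\Xi\ge0$ with $\E\Xi\le\log2+\log(1+\E\Phi_{N+1})$ such that, for all $h$,
\[
\sum_{t=1}^N\E_tx_{t,h}\le\Xi+2\log(1/w_{1,h})+8N\bar d_h .
\]
\end{lemma}

\begin{proof}
Positivity follows from $\Gamma\ge1/2$. The first inequality follows directly from the update.

For $0\le d\le1/4$ we have $\Gamma(x)-d\ge\Gamma(x)(1-2d)$ and $(1-2d)^{-1}\le1+4d$. Also $1/\Gamma(x)\le\Gamma(-x)\le3/2+x^2$. Hence
\[
\frac1{\Gamma(x)-d}\le\Gamma(-x)+4d\bigl(\tfrac32+x^2\bigr)\le1-x+\tfrac32x^2+6d .
\]
It follows that $\E_t[w_{t,h}/w_{t+1,h}]\le\exp(-\E_tx_{t,h}+8\bar d_h)$. By iterated expectation,
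\[
M_h=\frac{w_{1,h}}{w_{N+1,h}}\exp\Bigl(\sum_{t=1}^N\E_tx_{t,h}-8N\bar d_h\Bigr)
\]
has mean at most one. So does $M=\sum_hw_{1,h}M_h$. Take logarithms, and use $M_h\le M/w_{1,h}$ and $w_{N+1,h}\le\Phi_{N+1}$. This gives the last inequality of the lemma with $\Xi=\log(1+M)+\log(1+\Phi_{N+1})$. Jensen's inequality gives the bound on $\E\Xi$.
\end{proof}

\end{document}
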